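\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\ang}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Reconstruction of Random Geometric Graphs:\\ Reaching the optimal distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

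\begin{document}
\maketitle

\begin{abstract}
In the classical random geometric graph, $n$ independent uniform points in a square of area $n$ are joined whenever their distance is less than $r$. We determine, up to a constant factor, how accurately the points can be recovered from the adjacency matrix. For every $r$ between $C\sqrt{\log n}$ and $\sqrt n/C$, we give a randomized polynomial-time algorithm that with high probability locates all vertices, up to a symmetry of the square, with error $O((\log n)/r)$. We prove that no algorithm, whatever its running time, achieves a smaller order. For $r=n^\alpha$ the best earlier bound, due to Dani, D\'iaz, Hayes and Moore, was $O(n^{1/2-4\alpha/3}+\sqrt{\log n})$; ours tends to zero for every $0<\alpha<1/2$. The algorithm maps small patches by linear programming, and joins the maps by computing the potential in an electrical network. In the hypercube of any fixed dimension $m\ge2$, the same proof gives the optimal error $\Theta((\log n)/r^{m-1})$.
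\end{abstract}

\section{Introduction}

Many networks are shaped by a geometry that we cannot observe. Radios communicate when they are near each other, and people form ties when they are close in some space of interests. Given only the links, we would like to recover the geometry that produced them.

In the worst case, even deciding whether a graph comes from points in the plane in this way is NP-hard~\cite{BK}. When the points are random, the task becomes one of statistical inference, and two questions arise. How much does the graph reveal about the positions? How much of this can be extracted in polynomial time? We answer both, up to a constant factor, for the oldest model of this kind.

\subsection{Random geometric graph models.}
Fix a dimension $m\ge2$; the main case is the square, $m=2$. Place $n$ points independently and uniformly in the cube $[0,n^{1/m}]^m$, and join two of them if their Euclidean distance is less than $r$. The result is the \emph{random geometric graph} $G\in\mathcal G(n,r)$, which goes back to Gilbert~\cite{Gilbert}. We identify each vertex with its position. Typical degrees have order $r^m$, and the graph becomes connected when $r^m$ has order $\log n$; see~\cite{Penrose}. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

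\subsection{The reconstruction problem.}
We are given $m$, $r$ and the adjacency matrix of $G$, and must output a position $\phi(v)$ for each vertex $v$. The $2^m m!$ symmetries $g$ of the cube preserve the graph, so following~\cite{DMM,DDHM} we measure the error by the \emph{distortion}
\[
d^*(\phi)=\min_g\max_v|g\phi(v)-v| .
\]

\subsection{Our contribution and previous work.}
For the square, D\'iaz, McDiarmid and Mitsche~\cite{DMM} used the estimates of graph distance in~\cite{DMPP} to obtain distortion about $r$ when $n^{3/14}\ll r\ll n^{1/2}$. Dani, D\'iaz, Hayes and Moore~\cite{DDHM} combined graph distances with counts of common neighbors. For $r=n^\alpha$ with $0<\alpha<1/m$ they obtained
\[
d^*=O\!\left(n^{\frac1m-\frac{2m}{m+1}\alpha}+\sqrt{\log n}\right),
\]
which is $O(n^{1/2-4\alpha/3}+\sqrt{\log n})$ in the square. We know of no later improvement for this model. They asked whether the bound can be reduced, and whether there is a significant lower bound.

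We show that for a suitable constant $C_0=C_0(m)$, and all $r$ with $(C_0\log n)^{1/m}\le r\le n^{1/m}/C_0$, the best possible distortion is
\[
d^*=\Theta\!\left(\frac{\log n}{r^{m-1}}\right).
\]
Theorem~\ref{thm:main} attains this in polynomial time, and Theorem~\ref{thm:lower} is the matching lower bound. In the square with $r=n^\alpha$, the exponent thus drops from $\max\{1/2-4\alpha/3,0\}$ to $-\alpha$. The range includes graphs of logarithmic degree, although it stops a constant factor short of the connectivity threshold. Our running time is a polynomial of much higher degree than that of~\cite{DDHM}.

The rate has a simple meaning. Moving a vertex by $\ell$ changes its ball of neighbors by a volume of order $r^{m-1}\ell$. So even if all other positions were known, a typical vertex would be determined only to within $1/r^{m-1}$, and the worst one to within $(\log n)/r^{m-1}$. Not knowing the other positions costs only a constant factor.

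There are two obstacles to proving this. The first is local. Counts of common neighbors determine distances only to within $\Theta(1)$ in the square, because the density of points fluctuates. We use instead the pairs at distance very close to $r$. They act like cables and struts, and we show that a bounded number of them per vertex already holds most of a neighborhood rigid.

The second obstacle is global. Local errors of size $1/r$, added up across $\sqrt n/r$ neighborhoods, give $\sqrt n/r^2$. Indeed, \cite{DDHM} sketches an argument that some embeddings consistent with the graph are distorted by this much, and asks whether typical ones are. We make the local errors cancel by averaging them through a Laplace equation. It follows that typical consistent embeddings have the optimal distortion (Corollary~\ref{cor:bayes}).

\subsection{Other related work.}
Arias-Castro, Channarond, Pelletier and Verzelen~\cite{ACPV} proved that graph distances are minimax optimal for worst-case point sets, with error at least of order $r$, and suggested that random points allow better. Huang, Jiradilok and Mossel~\cite{HJM24,HJM26} reconstruct manifolds from graphs whose connection probability is a bi-Lipschitz function of distance near zero. For dense graphs on a manifold of unit size, \cite{HJM26} estimates distances to within $n^{-2/(m+5)}$, up to logarithms. Their hypothesis excludes the sharp threshold studied here, on which our rate depends. For recovery when the dimension grows, see~\cite{FZ}.

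We borrow several ideas. Deep vertices, and the use of common neighbors followed by trilateration for a first estimate, come from~\cite{DDHM}. Our rigidity lemma is a relative of Korn's inequality and of the Beckman--Quarles theorem~\cite{BQ}. The gain from enforcing consistency with binary measurements is familiar in one-bit compressed sensing~\cite{JLBB}. We boost confidence by taking medians~\cite{JVV}, and combine confidence levels by Lepski's method, as in~\cite{DLLO}. Harmonic embeddings go back to Tutte~\cite{Tutte}, and joining local maps by linear algebra is common in sensor localization~\cite{Singer,CLS}. Bounding the fluctuations of a potential by its sensitivity to local changes is a standard strategy in stochastic homogenization~\cite{NS,GO}; we prove from scratch the version that we need. Finally, removing a bias by simulating the model is the principle of indirect inference~\cite{GMR}.

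\subsection{Organization of the paper.}
Section~\ref{sec:prelim} fixes conventions, proves a concentration inequality, and defines deep vertices. Section~\ref{sec:short} estimates short distances and builds a local map around each deep vertex. Section~\ref{sec:long} joins these maps into a network and analyzes its potential. Section~\ref{sec:alg} gives the reconstruction algorithm, Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Scaling and Conventions}
Within proofs we measure lengths in units of $r$. Thus the domain is $Q=[0,L]^m$ with $L=n^{1/m}/r$, the density of points is $N=r^m$, and edges join points at distance less than $1$. We assume throughout that
\begin{equation}\label{eq:range}
N\ge C_0\log n,\qquad L\ge C_0,\qquad\text{and we put}\qquad \delta=\frac{\log n}{N}.
\end{equation}
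Our goal is distortion $O(\delta)$. The letters $c,C$ denote positive constants that depend only on $m$ and on constants fixed earlier, and $\eta$ denotes a sufficiently small constant. We choose $C_0$ last. We write $D$ for the open unit ball. The \emph{depth} of a point is its distance from $\partial Q$. Running times count arithmetic operations on real numbers.

Fix a \emph{pool} of $\lceil n/3\rceil$ vertices, and call the others \emph{test vertices}. From the pool draw a constant number of disjoint \emph{classes} $V_0,V_1,\dots$, whose sizes are i.i.d.\ Poisson variables with total mean $n/4$. The pool suffices except with probability $e^{-cn}$. We may therefore treat the classes as independent Poisson processes on $Q$ of intensity $\lambda=cN$, independent of the test vertices. Each vertex in a class receives an independent random label. Our procedures read all their random choices, including the order of vertices, from the labels of the vertices they examine. A procedure that uses only the adjacencies of its argument $x$ to certain other vertices makes sense for any point $x\in Q$, and we will analyze it for fixed $x$.

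A \emph{frame} is a tuple $(v_0,\dots,v_m)$ of diameter at most $2$. It is \emph{$\eta$-fat} if the matrix with columns $v_i-v_0$ has least singular value at least $\eta$. Gram--Schmidt assigns to it an isometry $\rho$ of $\R^m$ with $\rho(0)=v_0$. This isometry is a smooth function of the frame, and $\rho^{-1}x$ is a smooth function of the squared distances among $v_0,\dots,v_m,x$. We call the latter computation \emph{trilateration}. For fat frames and bounded $|x-v_0|$, a small error $s$ in the input to either computation causes an error $O(s)$ in the output.

\subsection{Concentration of Measure}
\begin{definition}
A random variable $Z\in[0,\infty]$ is \emph{sharp} if $\Prob(Z>t/N)\le Ce^{-ct}$ for all $0\le t\le N$.
\end{definition}

Equivalently, $\E\exp(cN\min\{Z,1\})\le C$ for suitable constants. When we call a family of variables sharp, the constants are uniform. Sharpness survives constant multiples, sums of boundedly many terms, and changes on an event of probability $Ce^{-cN}$. By Jensen's inequality, it also survives averaging any number of variables bounded by $1$, whether or not they are independent.

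Tile $Q$ with congruent cubes, called \emph{cells}, of side between $1/2$ and $1$. Let $\omega_j$ consist of the labelled points of all classes in cell $j$. These are independent. A quantity is \emph{local at $j$} if it depends only on the $\omega_i$ with $i$ within distance $C$ of $j$.

\begin{lemma}\label{lem:conc}
Let $B_j\in[0,C]$ be sharp and local at $j$, and let $0\le c_j\le C$. For a suitable constant $C'$, each of the following bounds holds with probability at least $1-n^{-5}$.
\begin{itemize}
\item[(a)] If $\sum_j c_j\le C\log n$, then $\sum_jc_jB_j\le C'\delta$.
\item[(b)] Suppose that $\sum_jc_j^2\le C\log n$, and that $|T(\omega)-T(\omega')|\le c_j(B_j(\omega)+B_j(\omega'))$ whenever $\omega,\omega'$ differ only in cell $j$. Then $|T-\E T|\le C'\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\tau=C/N$ with $\E e^{B_j/\tau}\le C$. Color the cells with $O(1)$ colors so that cells of one color have disjoint neighborhoods of dependence. It suffices to bound the contribution of each color. By Markov's inequality, it is enough to show that its moment generating function at $s=\pm c/\tau$ is at most $n^C$. For (a), independence and Jensen's inequality bound this by $\prod_j(\E e^{B_j/\tau})^{|s|\tau c_j}\le n^C$.

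For (b), expose the cells one color after another, and let $\Delta_j$ be the martingale differences of $T$. Fix a color, and let $\mathcal F$ be generated by the earlier colors. Since $B_j$ does not depend on the other cells of its color, resampling $\omega_j$ gives
\[
|\Delta_j|\le c_j\zeta_j,\qquad \zeta_j=\E[B_j\mid\mathcal F,\omega_j]+\E[B_j\mid\mathcal F].
\]
The variables $Y_j=\E[e^{\zeta_j/(2\tau)}\mid\mathcal F]$ of this color are independent and $\mathcal F$-measurable, and $\E Y_j\le C$. The inequality $e^u\le1+u+u^2e^{|u|}$ shows that the conditional expectation of $e^{s\Delta_j}$, given the cells before $j$, is at most $1+Cc_j^2Y_j$. Hence $\E e^{s\sum\Delta_j}\le\E\prod_j(1+Cc_j^2Y_j)\le n^C$.
\end{proof}

\subsection{Deep Vertices}
Let $\Lambda(d)$ be the fraction of a unit ball covered by another unit ball whose center is at distance $d$. Its derivative is negative and bounded away from zero on each interval $[0,2-\eta]$. So counting common neighbors and inverting $\Lambda$ estimates distances, as in~\cite{DDHM}.

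We call $V_0$ \emph{regular near} a cell if $|\#(V_0\cap A)-\lambda\,\vol(A\cap Q)|\le\eta\lambda$ for every $A$ within distance $C$ of the cell that is an intersection of two (possibly equal) balls of radius at most $1$. Here $C$ is large enough for every use below. Each such $A$ can be sandwiched, to within volume $\eta/4$, between members of a fixed finite family. By Chernoff's bound, regularity therefore fails with probability at most $Ce^{-cN}$.

\begin{definition}
A vertex $v\in V_0$ is \emph{deep} if, in the graph induced on $V_0$, every vertex within $30$ steps of $v$ has degree at least $0.9\lambda\,\vol(D)$.
\end{definition}

\begin{lemma}\label{lem:deep}
Put $R_0=32\sqrt m+1$. Wherever $V_0$ is regular, deep vertices have depth at least $12$, and vertices of $V_0$ of depth at least $31$ are deep. Each point of $Q$ has $\Theta(N)$ deep vertices within distance $R_0$. Each deep vertex $v$ can select, by counting common neighbors in $V_0$, a $c$-fat frame in $V_0$ that begins with $v$ and has diameter at most $1/2$.
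\end{lemma}

\begin{proof}
From a vertex of depth less than $12$, steps of length about $1/2$ toward the nearest facet lead within $30$ steps to a vertex very close to that facet. Its degree is less than $0.7\lambda\,\vol(D)$. If $v$ has depth at least $31$, all vertices within $30$ steps have their unit balls inside $Q$, so $v$ is deep. Every point of $Q$ is within $32\sqrt m$ of a point of depth at least $32$, which gives the count. For the frame, take the first $m$ neighbors of $v$ for which all estimated distances among the $m+1$ points are within a small constant of $1/3$. They exist by regularity, and form a nearly regular simplex.
\end{proof}

We write $\rho_v$ for the isometry of the frame selected by $v$. The algorithm does not know $\rho_v$.

\section{Short-Range Estimation: Breaking the $\sqrt{\log n}$ barrier}\label{sec:short}

\subsection{Rigidity of a single neighborhood}
Let $x_1,\dots,x_k$ be independent uniform points in $D$. Given $K$, call a pair \emph{tight} if $\bigl||x_j-x_i|-1\bigr|<K/k$. A typical point is in only $O(K)$ tight pairs. Call displacements $w_1,\dots,w_k\in\R^m$ \emph{$s$-admissible} if
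\[
(w_j-w_i)\cdot(x_j-x_i)\ \begin{cases}\le s&\text{for every tight edge,}\\ \ge-s&\text{for every tight non-edge.}\end{cases}
\]
Let $\cM$ be the space of infinitesimal rigid motions, that is, of maps $x\mapsto Ax+a$ with $A$ skew-symmetric. Subtracting $M(x_i)$ from each $w_i$, for $M\in\cM$, preserves admissibility. We will show that admissible displacements are nearly rigid at most vertices, beginning with a continuous analogue.

Let $\sigma$ be the uniform probability measure on the unit sphere. Let $\mu$ be the measure $dx\,d\sigma(e)$ on pairs $(x,e)$ with $x,x+e\in D$. For each nonzero $x\in D$, the directions with $x+e\in D$ include a cap of angular radius $\pi/3$.

Since $m\ge2$, the measure $\sigma*\sigma$ has a density. So for bounded real $f$, the convolution of $f\sigma$ with its reflection is in $L^1$, and the Fourier transform of $f\sigma$ vanishes at infinity. Convolution with $f\sigma$ is therefore a compact operator on $L^2(D)$. The functions $\mathbf 1_S/\sqrt{\vol S}$ tend weakly to zero as $\vol S\to0$, so in particular
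\begin{equation}\label{eq:smallset}
\|\sigma*\mathbf 1_S\|_{L^2(D)}^2=o(\vol S)\qquad\text{as }\vol S\to0,\text{ uniformly in }S\subset D.
\end{equation}

\begin{lemma}\label{lem:korn}
Every $W\in L^2(D;\R^m)$ satisfies
\[
\min_{M\in\cM}\|W-M\|_2^2\le C\int\bigl((W(x+e)-W(x))\cdot e\bigr)^2\,d\mu .
\]
\end{lemma}

\begin{proof}
First suppose that the right side vanishes. Mollify $W$ at scale $\eps$. The result, still called $W$, is smooth and satisfies $(W(x+e)-W(x))\cdot e=0$ for all unit pairs in the ball of radius $1-\eps$. Take a two-dimensional plane through the origin, and let $U$ be the component of $W$ tangent to it. For a nondegenerate rhombus with unit sides $e,f$ in this plane and this ball, the vector
\[
U(x+e+f)-U(x+e)-U(x+f)+U(x)
\]
is orthogonal to both $e$ and $f$, so it is zero. Differentiating in the angles of $e$ and $f$ gives $\nabla^2U(z)(e^\perp,f^\perp)=0$ at $z=x+e+f$. For fixed $z$ this holds for an open set of pairs $(e,f)$, so $\nabla^2U(z)=0$.

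Rhombi centered at the origin have vertices at radii $s$ and $\sqrt{1-s^2}$, and these cover the annulus $\sqrt{2\eps}<|z|<1-\eps$. Thus $U$ is affine there. The pairs $\pm e/2$ show that its linear part is skew-symmetric. As the plane was arbitrary, $(W(x)-W(y))\cdot(x-y)=0$ for all $x,y$ in the corresponding shell. Differentiating in $x$ and in $y$ shows that $\nabla W$ is constant and skew-symmetric there. Letting $\eps\to0$, we conclude that the original $W$ lies in $\cM$.

If the inequality fails, there are $W_l\perp\cM$ of norm $1$ for which the right side tends to zero. Extend them by zero, and put $A(x)=\int_{x+e\in D}ee^{\mathsf T}d\sigma(e)$, so that $A(x)\succeq cI$. Then
\[
A(x)W_l(x)-\int ee^{\mathsf T}W_l(x+e)\,d\sigma(e)\longrightarrow0\quad\text{in }L^2(D).
\]
The integral operator is compact, so a subsequence of $W_l$ converges in norm. Its limit is a unit vector orthogonal to $\cM$ for which the right side vanishes, a contradiction.
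\end{proof}

To pass to the random points, we use a consequence of~\cite[Theorem 1.1]{GTS}: there is a partition of $D$ into sets $D_1,\dots,D_k$ of equal volume with $\max_i\sup_{x\in D_i}|x-x_i|\to0$ in probability as $k\to\infty$. For a set $S$ of indices write $D_S=\bigcup_{i\in S}D_i$.

\begin{lemma}\label{lem:rect}
Let $I$ be a Borel subset of the unit sphere of diameter at most $1/10$, and let $\eps>0$. For some $K$ and all large $k$, the following holds with probability at least $1-\eps$. Whenever index sets $S,T$ satisfy
\begin{equation}\label{eq:rect}
\mu\{(x,e):e\in I,\ x\in D_S,\ x+e\in D_T\}>\eps,
\end{equation}
$S\times T$ contains both a tight edge and a tight non-edge $(i,j)$ with $\dist(x_j-x_i,I)\le K/k$.
\end{lemma}

\begin{proof}
We may assume that $S$ and $T$ are disjoint, at the cost of replacing $\eps$ by $\eps/4$. Indeed, for a uniformly random index set $P$, the pair $(S\cap P,\,T\setminus P)$ retains a quarter of the measure on average, since each $D_i$ has diameter less than $1$.

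We treat edges; for non-edges, change the sign of $e_I$ below. Fix $e_I\in I$ and a smooth probability density $\varphi$ supported in $B(-e_I/2,1/4)$. Let $\sigma_I$ be the restriction of $\sigma$ to $I$, and put
\[
\varphi_\tau(z)=\tau^{-m}\varphi(z/\tau),\qquad \psi_\tau=\sigma_I*\varphi_\tau,\qquad f_S^\tau(z)=\frac1k\sum_{i\in S}\psi_\tau(z-x_i).
\]
Then $\psi_\tau\le C/\tau$. With $\tau_0=K/k$, any pair with $\psi_{\tau_0}(x_j-x_i)>0$ is a tight edge of the required kind. We choose parameters in the order $\eps_1,\eps_2,\tau,K,k$, with the first three small, the last two large, and $\tau_0\le\tau$.

Let $a$ be the convolution of $\psi_{\tau_0}-\psi_\tau$ with its reflection. Simultaneously for all $S$,
\[
\|f_S^{\tau_0}-f_S^\tau\|_2^2\le H:=\frac1{k^2}\sum_{i,j}|a(x_i-x_j)|,\qquad\text{and}\qquad \E H\le \frac CK+C\|a\|_1 .
\]
If $p\in L^1$ is the convolution of $\sigma_I$ with its reflection, then $\|a\|_1\le2\|p*(\varphi_{\tau_0}-\varphi_\tau)\|_1$, which tends to zero with $\tau$. So with probability as close to $1$ as we like, every set
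\[
A_S=\{z\in D: f_S^\tau(z)\ge\eps_1,\ f_S^{\tau_0}(z)=0\}
\]
has volume at most $H/\eps_1^2\le\eps_2\vol(D)$. Now $A_S$ depends only on the points indexed by $S$. Hence the probability that some $A_S$ this small contains $\eps_1k$ points not indexed by $S$ is at most $4^k\eps_2^{\eps_1k}$, which tends to zero if $\eps_2$ is small. Also, by the uniform law of large numbers, with high probability all $f_S^\tau$ are bounded by $2/\vol(D)$.

On these events, suppose that $S\times T$ contains no tight edge of the required kind. Then $f_S^\tau(x_j)<\eps_1$ for all but $\eps_1k$ indices $j\in T$, so $k^{-2}\sum_{S\times T}\psi_\tau(x_j-x_i)\le C\eps_1$. Since $\psi_\tau$ is uniformly continuous, for large $k$ this gives $\int_{D_S}\int_{D_T}\psi_\tau(y-x)\,dy\,dx\le C\eps_1$. By Plancherel's theorem, this integral differs from the measure in~\eqref{eq:rect} by at most $C\sup|\widehat\sigma_I(1-\widehat\varphi_\tau)|$, which tends to zero with $\tau$. So that measure is less than $\eps/4$.
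\end{proof}

\begin{theorem}\label{thm:rigid}
For every $\gamma>0$ there is $K$ such that, for all large $k$, the following holds with probability at least $1-\gamma$. For every $s>0$ and every $s$-admissible $w$, there is $M\in\cM$ with $|w_i-M(x_i)|\le Ks$ for all but $\gamma k$ indices.
\end{theorem}

\begin{proof}
We may assume that $\gamma$ is small, and we choose $\eps$ much smaller. Partition the sphere into finitely many sets $I$ of diameter at most $\eps$, and pick $e_I\in I$. Apply Lemma~\ref{lem:rect} to each, with a parameter $\eps'$ much smaller than $\eps$. We may take $K\ge1/\eps$, and $k$ so large that $K/k\le\eps$ and $D_i\subset B(x_i,\eps)$.

We claim that if $E\ge s/\eps$ and $|w_i|\le E$ for all but $\gamma k$ indices, then some $M\in\cM$ has $|w_i-M(x_i)|\le E/2$ for all but $\gamma k$ indices. The theorem follows by iteration, starting from $E=\max_i|w_i|$. To prove the claim, rescale $w$ and $s$ so that $E=1$ and $s\le\eps$. Let $W$ equal $w_i$ on $D_i$.

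For each $I$ and each $t\in\eps\Z\cap[-2,2]$, consider
\[
S=\{i:|w_i|\le1,\ w_i\cdot e_I\le t\},\qquad T=\{j:w_j\cdot e_I>t+3\eps(1+|w_j|)\}.
\]
Any $(i,j)\in S\times T$ with $|x_j-x_i-e_I|\le2\eps$ has $(w_j-w_i)\cdot(x_j-x_i)>\eps$, so it is not a tight edge. Thus the measure in~\eqref{eq:rect} is at most $\eps'$. Non-edges give the corresponding statement for $-w$. Take the union over $I$ and $t$, and exchange the two ends of a pair. We find that, outside a set of \emph{exceptional} pairs of $\mu$-measure at most $\eps$,
\begin{equation}\label{eq:transfer}
|W(x+e)|\le1\quad\Longrightarrow\quad|(W(x+e)-W(x))\cdot e|\le C\eps(1+|W(x)|).
\end{equation}

Let $W_0$ be $W$, set to zero where $|W|>1$. That set has volume at most $C\gamma$. By~\eqref{eq:transfer} and Lemma~\ref{lem:korn}, some $M\in\cM$ has $\|W_0-M\|_2^2\le C\gamma$. In particular $M$ and its gradient are bounded by $C$ on $D$.

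There is a constant $c_1$, depending only on $m$, such that for every nonzero $x\in D$ and every unit vector $u$, the directions $e$ with $x+e\in D$ and $|u\cdot e|\ge c_1$ have measure at least $c_1$. Let $A$ be the set where $|W|>1$ or $|W-M|>c_1/10$. Then $\vol A\le C\gamma$. Suppose that $|W(x)-M(x)|>1/4$, and let $u$ be the direction of $W(x)-M(x)$. For each $e$ as above, either $x+e\in A$ or $(x,e)$ is exceptional. Otherwise~\eqref{eq:transfer} and $(M(x+e)-M(x))\cdot e=0$ would give
\[
c_1|W(x)-M(x)|\le c_1/10+C\eps\bigl(1+|W(x)-M(x)|\bigr),
\]
which is false for small $\eps$. So either $\sigma*\mathbf 1_A(x)\ge c_1/2$, or the exceptional directions at $x$ have measure at least $c_1/2$. By~\eqref{eq:smallset}, such points $x$ have total volume $o(\gamma)+C\eps\le\gamma\,\vol(D)$. Finally, if $|w_i-M(x_i)|>1/2$ then $|W-M|>1/4$ on all of $D_i$. This proves the claim.
\end{proof}

\subsection{Estimating short-range distances}
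Counting common neighbors among $k$ points has error of order $k^{-1/2}$. The square of this error is already the accuracy we want, so one linearization suffices.

\begin{lemma}\label{lem:lp}
Let $o=o_0$ have depth at least $2$. Let $x_1,\dots,x_k$ and $o_1,\dots,o_m$ be uniform in $B(o,1)$, and for $0\le l\le m$ take $k$ further uniform points in $B(o_l,1)$, all independently. For every $\gamma>0$ there are a constant $K'$ and a polynomial-time procedure that, from the graph on these points, computes numbers $d_{ij}$ with
\[
\Prob\bigl(\bigl|d_{ij}-|x_i-x_j|^2\bigr|>K'/k\bigr)\le\gamma
\]
for each pair $i,j$, provided that $k$ is large.
\end{lemma}

\begin{proof}
Constants in this proof depend on $\gamma$. First permute the $x_i$ at random. With probability at least $1-\gamma/4$, the frame $(o_0,\dots,o_m)$ is $\eta$-fat and $|o_l-o|\le1-\eta$ for all $l$. The fraction of the sample in $B(o_l,1)$ that is adjacent to $x$ estimates $\Lambda(|x-o_l|)$. Balls have bounded VC dimension, so the supremum over $x$ of the error has expectation $O(k^{-1/2})$~\cite[Section 8.3]{Vershynin}. Invert $\Lambda$, trilaterate, and round to multiples of $1/k$. With probability at least $1-\gamma/2$ we obtain points $y_i$ with $|y_i-x_i|\le K_0/\sqrt k$ for all $i$, in the coordinates of the frame.

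Use linear programming to find vectors $h_i$ with $\|h_i\|_\infty\le K_0/\sqrt k$ and
\[
|y_j-y_i|^2+2(y_j-y_i)\cdot(h_j-h_i)\ \begin{cases}\le1&\text{for edges,}\\ \ge1-4mK_0^2/k&\text{for non-edges.}\end{cases}
\]
Output $d_{ij}=|(y_j+h_j)-(y_i+h_i)|^2$. The left side above is $d_{ij}-|h_j-h_i|^2$, so $h_i=x_i-y_i$ is feasible. Any solution has $d_{ij}\le1+O(1/k)$ for edges and $d_{ij}\ge1-O(1/k)$ for non-edges. With $w_i=y_i+h_i-x_i=O(k^{-1/2})$, we also have
\[
d_{ij}=|x_j-x_i|^2+2(w_j-w_i)\cdot(x_j-x_i)+O(1/k).
\]
Hence $w$ is $O(1/k)$-admissible. Apply Theorem~\ref{thm:rigid} with $\gamma/8$ in place of $\gamma$. If neither $i$ nor $j$ is among the excluded indices, the last display gives $d_{ij}=|x_j-x_i|^2+O(1/k)$. Thus all but a $\gamma/4$ fraction of the pairs are accurate, and exchangeability completes the proof.
\end{proof}

We need an estimate for a \emph{prescribed} pair, and we need it with high confidence. Splitting the points into $t$ groups multiplies the error by $t$, while taking a median makes failure exponentially unlikely in $t$. This is exactly the tradeoff in the definition of a sharp variable.

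\begin{theorem}\label{thm:short}
There is a polynomial-time procedure that, for any $x,y$ of depth at least $4$ with $|x-y|\le3/2$, estimates $|x-y|^2$ with a sharp error. It uses only vertices of $V_1$ within three steps of $x$ or $y$.
\end{theorem}

\begin{proof}
Let $t\le cN$ be a power of two. Split $V_1$ at random into $t$ groups, and each group into $m+4$ subgroups. Put $k=\lfloor c'N/t\rfloor$, where $c'$ is small enough that each subgroup has at least $2k$ expected points in a unit ball. Taking $c$ small makes $k$ as large as we need.

In one group, let $o$ be the first common neighbor of $x$ and $y$ in the first subgroup. From the other subgroups take $x_2,\dots,x_k$ and the auxiliary points of Lemma~\ref{lem:lp}. There are enough points except with probability $Ce^{-ck}$. Run that lemma twice, once with $x_1=x$ and once with $x_1=y$. The point $o$ is uniform in a lens of volume at least $c$, so $x-o$ and $y-o$ have bounded densities. After translation by $-o$, the input to each run therefore has law at most $C$ times the law in the lemma. Each $d_{ij}$ is thus accurate with probability at least $1-C\gamma$.

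With probability at least $0.9$ the frame $(x_2,\dots,x_{m+2})$ is $\eta$-fat. Trilaterate $x$ and $y$ in this frame. For a small constant $\gamma$, this gives $|x-y|^2$ to within $C_1t/N$ with probability at least $3/4$. The groups are independent, so the interval $J_t$ of radius $C_1t/N$ around the median of the $t$ estimates contains $|x-y|^2$ with probability at least $1-e^{-t/8}$.

Find the least $t$ for which $\bigcap_{t'\ge t}J_{t'}$ is nonempty, and output a point of this intersection. For any $t$, if every $J_{t'}$ with $t'\ge t$ contains the truth, then the output lies in $J_t$. So the error exceeds $2C_1t/N$ with probability at most $\sum_{t'\ge t}e^{-t'/8}\le Ce^{-t/8}$.
\end{proof}

\subsection{Charts that reach the boundary}
We now extend these estimates to any constant range, and up to the facets of $Q$.

\begin{theorem}\label{thm:chart}
Fix a large constant $R$. Let $v$ have depth at least $12$ and a $c$-fat frame of diameter at most $1/2$. There is a polynomial-time procedure, the \emph{chart} of $v$, that uses $O(R)$ classes $V_1,V_2,\dots$ within distance $C$ of $v$ and does the following.
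\begin{itemize}
\item[(a)] Given $x\in Q$, it returns either a point $f_v(x)$ or ``far'', and always the latter if $|x-v|>C$. In the first case put $\err_v(x)=|f_v(x)-\rho_v^{-1}x|$. In the second, put $\err_v(x)=\infty$ if $|x-v|<R$, and $\err_v(x)=0$ otherwise. Then $\err_v(x)$ is sharp.
\item[(b)] It reports a list of hyperplanes. Let $\err_v^\partial$ be the least $s$ such that they can be matched, with error at most $s$ in normal and in distance from the origin, to distinct facets of $\rho_v^{-1}Q$, including all those within distance $R-4$ of the origin and none beyond $R-2$. Then $\err_v^\partial$ is sharp.
\end{itemize}
\end{theorem}

\begin{proof}
Use coordinates in which $\rho_v$ is the identity, and drop the subscript $v$.

(a) For $R=1$, return ``far'' unless $x$ equals or is adjacent to $v$. Otherwise trilaterate using Theorem~\ref{thm:short}. We now pass from radius $R\ge1$ to $R+1/4$, using a fresh class $V'$. Let $f$ and $\err$ refer to radius $R$. We keep the old answer when $|x|<1$. For other $x$, return ``far'' unless $x$ has a neighbor $z\in V'$ with $|f(z)|\le R-1/2$. If it has one, return the point $y\in N^{-1}\Z^m\cap B(0,R+1)$ with which the fewest located vertices of $V'$ disagree. Here $z$ \emph{disagrees} with $y$ if exactly one of $|z-x|<1$ and $|f(z)-y|<1$ holds.

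Except with probability $CNe^{-cN}$, every $z\in V'$ has $\err(z)\le1/10$. Assume this. Then a point is returned only if $|x|\le R+0.6$. By convexity of $Q$ and $B(0,12)\subset Q$, balls of a small constant radius around $x-0.9x/|x|$ and $x-x/|x|$ lie in $Q$. If $|x|<R+1/4$, any vertex of $V'$ in the first ball causes a point to be returned, and there is one except with probability $e^{-cN}$. The second ball gives a cap $I$ of constant size such that $x+se\in Q\cap B(0,R)$ for all $e\in I$ and $|s-1|\le c$.

Fix $0<\ell\le1$, and suppose that $y=x+Eu$ with $|u|=1$ and $E\ge\ell$. For $z=x+se$,
\[
|z-y|^2-1=(s^2-1)+E(E-2s\,e\cdot u).
\]
The function $e\mapsto e\cdot u$ is not constant on $I$. By compactness there is a fixed finite family of caps $I'\subset I$ such that, whatever $E$ and $u$ are, $E-2e\cdot u$ has constant sign and absolute value at least $c$ on one of them. If the sign is positive, let $A=\{x+se:e\in I',\ 1-c'\ell<s<1\}$. If it is negative, use $1<s<1+c'\ell$ instead. Here $c'$ is a small constant. There are $O(1)$ possible sets $A$, each of volume at least $c\ell$. By the last display, each $z\in A$ lies on opposite sides of the unit spheres around $x$ and $y$, at distance at least $c_2\ell$ from the latter. So each $z\in V'\cap A$ either disagrees with $y$ or has $\err(z)\ge c_2\ell$.

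Write $\mathrm{gap}(z)=\bigl||z-x|-1\bigr|$, and for a large constant $C$ let
\[
M=\#\bigl\{z\in V':\mathrm{gap}(z)\le C\bigl(\min\{\err(z),1\}+1/N\bigr)\bigr\}.
\]
This counts all vertices that disagree with the grid point nearest $x$. It also counts all $z\in V'\cap A$ with $\err(z)\ge c_2\ell$. Therefore, if the returned point has $|y-x|\ge\ell$, one of the sets $A$ has $\#(V'\cap A)\le2M$.

Given the earlier classes, $M$ is Poisson with some mean $\Theta$. Since $\err(z)$ is sharp, a fixed $z$ meets the condition defining $M$ with probability at most $Ce^{-cN\,\mathrm{gap}(z)}$. For $p\ge1$, Minkowski's inequality gives
\[
\|\Theta\|_p\le C\lambda\int_{|z-x|\le C}e^{-cN\,\mathrm{gap}(z)/p}\,dz\le Cp .
\]
So $\Theta$, and hence $M$, has an exponential tail. With $\ell=t/N$, each $\#(V'\cap A)$ is Poisson with mean at least $ct$. Thus $\Prob(|y-x|\ge t/N)\le Ce^{-ct}$, which completes the induction.

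(b) Take one more class $V'$, and let $H$ be the convex hull of the points $f(z)$, $z\in V'$, of norm at most $R-1$. Except with probability $Ce^{-cN}$, it is within Hausdorff distance $\eta$ of $Q\cap B(0,R-1)$. The latter belongs to the compact family of sets
\[
\{z\in B(0,R-1):z\cdot\nu_i\le h_i\text{ for }1\le i\le m\},\qquad(\nu_i)\text{ orthonormal},\quad12\le h_i\le R.
\]
Choose the member of a fixed $\eta$-net of this family that is closest to $H$, and retain its facets with $h_i\le R-3$. A set in the family determines its facets with $h_i<R-1$. So by compactness, if $\eta$ is small, the retained facets match true ones as in the statement, with error at most a prescribed small constant $\eta_1$.

Refine each retained facet by minimizing the support function $h_H(\nu)=\max_{z\in H}z\cdot\nu$ over a $1/N$-net of the unit vectors within $2\eta_1$ of its normal. Report the resulting supporting hyperplane. To bound its error, let the true facet $F$ have normal $\nu_0$ and distance $h_0$, and put $s=t/N\le1/10$. The expected number of $z\in V'$ with $\err(z)>s+\dist(z,F)$ is at most $Ce^{-ct}$. If there is none, then $h_H(\nu_0)\le h_0+s$.

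For a lower bound, let $\tau_1,\dots,\tau_{m-1}$ be an orthonormal basis of $\nu_0^\perp$. In $F$, take disks of radius $1/(4\sqrt m)$ around the points $h_0\nu_0\pm\tau_i/2$, and thicken them by $s$ into $Q$. Except with probability $Ce^{-ct}$, each contains a vertex $z\in V'$ with $\err(z)\le s$. Then for $|\nu-\nu_0|\le3\eta_1$,
\[
h_H(\nu)\ge h_0\,\nu\cdot\nu_0+c|\nu-\nu_0|-2s\ge h_0+\tfrac c2|\nu-\nu_0|-2s .
\]
So the minimizing normal and the minimum value are within $O(s+1/N)$ of $\nu_0$ and $h_0$.
\end{proof}

\section{Long-Range Estimation: Making the errors cancel}\label{sec:long}

\subsection{An electrical network built from charts}
We fill each chart with a fine grid of nodes, weighted so that together the charts cover space with uniform density. We then join nearby nodes by conductances that depend on their estimated distance. If all estimates were exact, the true position would be a harmonic function on this network, up to the mesh of the grid. To avoid boundary conditions, we reflect everything in the facets of $Q$.

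Put $h=1/N$, $R_1=2(R_0+1)$ and $\chi(p)=\max\{0,1-|p|/R_1\}$. Give every deep vertex a chart with $R=10R_1$. For deep $v,v'$ let $\xi_{vv'}$ be the sum of $h$, $\err_v^\partial$, and the errors $\err_v$ at the frame of $v'$. Conditionally on $V_0$, this is sharp whenever $V_0$ is regular near $v$. Call a cell \emph{sound} if $V_0$ is regular near it and $\xi_{vv'}\le\eta$ for all deep $v,v'$ within a large constant distance of it. Soundness is local, and fails with probability at most $Ce^{-cN}$. In this section we suppose that each reported hyperplane comes with the name of the facet it approximates. Section~\ref{sec:alg} shows how to find these names.

Let $\Gamma$ be the group generated by the reflections in the facets of $Q$. Its images of $Q$ tile $\R^m$, and it contains the translations $(2L\Z)^m$. Each deep $v$ has \emph{copies} $u=gv$ for $g\in\Gamma$, with isometries $\rho_u=g\rho_v$. If $u=gv$ and $u'=g'v'$ are within distance $R/2$, then so are $v$ and $v'$, and $g^{-1}g'$ is a product of reflections in facets within distance $R/2$ of $v$. The chart of $v$ thus estimates both factors of
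\[
\rho_u^{-1}\rho_{u'}=(\rho_v^{-1}g^{-1}g'\rho_v)(\rho_v^{-1}\rho_{v'}):
\]
the first from its reported hyperplanes, and the second by locating the frame of $v'$. We form this estimate $\widehat\rho_{uu'}$ whenever the chart supplies the necessary data, and otherwise omit the terms involving it below. Near a sound cell its error on bounded sets is $O(\xi_{vv'})$, and the omitted pairs are too far apart to contribute.

A \emph{node} is a pair $(u,p)$, where $u$ is a copy, $p\in h\Z^m$ and $\chi(p)>0$. Its \emph{tile} is $\rho_u(p+[0,h)^m)$, and its estimated mass is
\[
\widehat\pi(u,p)=\frac{h^m\chi(p)}{\sum_{u'}\chi(p-\widehat\rho_{uu'}(0))}.
\]
Fix a smooth radial probability density $\kappa$ that is positive exactly on the open ball of radius $1/2$. The conductance between $(u,p)$ and $(u',p')$ is
\begin{equation}\label{eq:cond}
\tfrac12\,\widehat\pi(u,p)\,\widehat\pi(u',p')\bigl[\kappa(p-\widehat\rho_{uu'}p')+\kappa(p'-\widehat\rho_{u'u}p)\bigr].
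\end{equation}
The \emph{potential} is the map $U$ from nodes to $\R^m$ that is harmonic for these conductances and satisfies $U(gu,p)=gU(u,p)$ for all $g\in\Gamma$. This is a square linear system with one vector unknown for each orbit of nodes. If the network is connected, the system is nonsingular. Indeed, a solution of the homogeneous system is periodic and harmonic, hence constant, and this constant is fixed by all changes of sign, hence zero.

For the analysis we place the network on a space that does not depend on the sample. Let $Z(x)$ be the sum of $\chi(p)$ over the nodes whose tiles contain $x$. By Lemma~\ref{lem:deep}, $Z(x)=\Theta(N)$ over sound cells and their images. Divide $\{x\}\times[0,1]$ among those nodes into intervals of lengths $\chi(p)/Z(x)$. Order the intervals by label, breaking ties by a fixed order on $\Gamma/(2L\Z)^m$. Each node now occupies a subset of $\R^m\times[0,1]$, whose volume we call $\pi(u,p)$, and $U$ becomes a function on $\R^m\times[0,1]$.

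Write $\bx,\by$ for points of this space above $x,y$. If they belong to nodes $(u,p)$ and $(u',p')$, define $b(\bx,\by)$ by
\[
\kappa(x-y)+b(\bx,\by)=\frac{\text{the conductance~\eqref{eq:cond}}}{\pi(u,p)\,\pi(u',p')}.
\]
We set $b(\bx,\by)=0$ instead if $x$ or $y$ lies in an image of an unsound cell. Then $b$ is symmetric, periodic, and zero for $|x-y|>1$. We regard it as a kernel on $\T\times[0,1]$, where $\T=\R^m/(2L\Z)^m$. Let $\ang x=1+\dist_\T(x,0)$.

\begin{definition}
A symmetric kernel $b$ on $\T\times[0,1]$, supported on $|x-y|\le1$, is \emph{$\theta$-small} if $|b|\le\theta$ and $\iint|b(\bx,\by)|\ang{x-z}^{-m}\,d\bx\,d\by\le\theta$ for every $z\in\T$.
\end{definition}

\begin{lemma}\label{lem:b}
The restriction of $b$ to pairs with $x$ in an image of cell $j$ is local at $j$. The variable $B_j=\iint_{x\in j}|b|$ is bounded and sharp, and takes the same value for all images of $j$. With probability $1-O(n^{-4})$, all cells are sound, all $\xi_{vv'}$ are $O(\delta)$, and $b$ is $O(\delta)$-small.
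\end{lemma}

\begin{proof}
Locality and the statement about images follow from the construction. Work over sound cells, and let $\bar\xi_v=N^{-1}\sum_{v'}\xi_{vv'}$, summed over deep $v'$ within distance $R$ of $v$. Let $u$ be a copy of $v$, and let $x$ lie in the tile of $(u,p)$. Since $\chi$ is radial and Lipschitz, both $Z(x)$ and the denominator of $\widehat\pi(u,p)$ equal $\sum_{u'}\chi(x-u')+O(N\bar\xi_v)$. Hence $\widehat\pi(u,p)/\pi(u,p)=1+O(\bar\xi_v)$. Since $\kappa$ is also radial and Lipschitz,
\[
|b(\bx,\by)|\le C(\xi_{vv'}+\xi_{v'v}+\bar\xi_v+\bar\xi_{v'})
\]
when $\bx,\by$ belong to copies of $v,v'$. Each node occupies at most $C/N$ of each interval $\{x\}\times[0,1]$. So $B_j\le CN^{-2}\sum\min\{\xi_{vv'},1\}$, where the sum is over the $O(N^2)$ pairs near $j$. If $V_0$ is not regular near $j$, then $B_j=0$. Thus $B_j$ is sharp.

For large $C_0$, a union bound shows that all cells are sound and all $\xi_{vv'}$ are $O(\delta)$, so that $|b|=O(\delta)$. The other condition for smallness follows from Lemma~\ref{lem:conc}(a) with $c_j=\ang{j-z}^{-m}$, and a union bound over cell centers $z$. Here we identify a cell with its center, and use that the images of $j$ are no closer than $j$ itself to a point of $Q$.
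\end{proof}

\subsection{Small perturbations of the Laplacian}
For bounded functions on $\T\times[0,1]$ define the symmetric operator
\[
\cL_bf(\bx)=\int\bigl(\kappa(x-y)+b(\bx,\by)\bigr)\bigl(f(\bx)-f(\by)\bigr)\,d\by .
\]
Let $\Gr$ be the mean-zero function on $\T$ whose Fourier transform is $\widehat\kappa/(1-\widehat\kappa)$ at nonzero frequencies. On functions of mean zero, direct substitution gives
\begin{equation}\label{eq:inverse}
\cL_0^{-1}F(\bx)=F(\bx)+\int\Gr(x-y)F(\by)\,d\by .
\end{equation}

\begin{lemma}\label{lem:green}
For $l=1,2$ we have $|\nabla^l\Gr(x)|\le C\ang x^{2-m-l}$.
\end{lemma}

\begin{proof}
We have $1-\widehat\kappa(\zeta)\ge c\min\{|\zeta|^2,1\}$. So the derivatives of order $i$ of $\widehat\kappa/(1-\widehat\kappa)$ are $O(|\zeta|^{-2-i})$ near zero, and they decay rapidly at infinity. Split this multiplier smoothly into a piece on $|\zeta|\ge1$, indexed by $\ell=1$, and pieces on $|\zeta|\asymp1/\ell$ for $\ell=2,4,\dots,O(L)$. The inverse Fourier transform on $\R^m$ of piece $\ell$ has $l$th derivatives at most $C\ell^{2-m-l}(1+|x|/\ell)^{-m-2}$. Since $\ell=O(L)$, its periodization obeys the same bound, with distance measured on $\T$. By Poisson summation, $\Gr$ is the sum of these periodizations. Summing over $\ell$ proves the lemma.
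\end{proof}

The next lemma bounds the deviation of the potential from the true position, and its sensitivity to a change in $b$.

\begin{lemma}\label{lem:pert}
There is $\theta_0>0$ with the following property. If $b$ is $\theta$-small with $\theta\le\theta_0$, there is a unique bounded mean-zero solution $\Phi_b$ of
\begin{equation}\label{eq:corr}
\cL_b\Phi_b(\bx)=\int b(\bx,\by)(y-x)\,d\by,
\end{equation}
and $|\Phi_b(\bx)-\Phi_b(\by)|\le C\theta$ whenever $|x-y|\le1$. Put $T_z(b)=\int\kappa(x-z)\Phi_b(\bx)\,d\bx$. If $b$ and $b'$ are both $\theta_0$-small, then
\begin{equation}\label{eq:lip}
|T_z(b')-T_z(b)|\le C\iint|b'-b|(\bx,\by)\,\ang{x-z}^{1-m}\,d\bx\,d\by .
\end{equation}
\end{lemma}

\begin{proof}
Let $w(x)=\ang{x-z}^{-s}$ with $s\in\{0,m-1\}$. On mean-zero functions use the norm
\[
\|f\|_w=\sup_{|x-y|\le1}|f(\bx)-f(\by)|/w(x).
\]
The weight satisfies
\begin{equation}\label{eq:weight}
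\ang{x-x_0}^{-m}w(x)\le Cw(x_0)\bigl(\ang{x-x_0}^{-m}+\ang{x-z}^{-m}\bigr).
\end{equation}
This is clear if $\ang{x-z}\ge\ang{x_0-z}/2$. Otherwise $\ang{x-x_0}\ge\ang{x_0-z}/2>\ang{x-z}$, so the left side is at most $\ang{x-x_0}^{-s}\ang{x-z}^{-m}\le Cw(x_0)\ang{x-z}^{-m}$.

Let $A(\bx,\by)$ be antisymmetric with $|A(\bx,\by)|\le|b(\bx,\by)|w(x)$, and let $f=\cL_0^{-1}\int A(\cdot,\by)\,d\by$. By~\eqref{eq:inverse},
\[
f(\bx_0)=\int A(\bx_0,\by)\,d\by+\frac12\iint A(\bx,\by)\bigl(\Gr(x_0-x)-\Gr(x_0-y)\bigr)\,d\bx\,d\by .
\]
Lemma~\ref{lem:green}, \eqref{eq:weight} and smallness give, for $|x_0-x_1|\le1$,
\begin{equation}\label{eq:flux}
|f(\bx_0)-f(\bx_1)|\le C\theta w(x_0)+C\iint|b|\,w(x)\ang{x-x_0}^{-m}\le C\theta w(x_0).
\end{equation}
Now $\cL_b=\cL_0(I-\mathcal S)$, where $\mathcal Sf=\cL_0^{-1}\int b(\cdot,\by)(f(\by)-f(\cdot))\,d\by$. By~\eqref{eq:flux}, $\|\mathcal Sf\|_w\le C\theta\|f\|_w$. So for small $\theta_0$, the Neumann series inverts $I-\mathcal S$, with norm at most $2$. Taking $s=0$ and $A=b(\bx,\by)(y-x)$ proves the first assertion.

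Next let $\Psi$ be the mean-zero solution of $\cL_b\Psi=\kappa(\cdot-z)-1/\vol(\T)$. Then $(I-\mathcal S)\Psi=\Gr(\cdot-z)$. Taking $s=m-1$ and using Lemma~\ref{lem:green} gives $\|\Psi\|_w\le C$. Subtracting the two equations~\eqref{eq:corr} yields
\[
\cL_b(\Phi_{b'}-\Phi_b)(\bx)=\int(b'-b)(\bx,\by)\bigl(y-x+\Phi_{b'}(\by)-\Phi_{b'}(\bx)\bigr)\,d\by .
\]
The integrand is antisymmetric and bounded by $C|b'-b|$. Multiply by $\Psi(\bx)$ and integrate. The left side becomes $T_z(b')-T_z(b)$, and the right side is at most $C\iint|b'-b|\,|\Psi(\bx)-\Psi(\by)|$ in norm. This proves~\eqref{eq:lip}.
\end{proof}

\subsection{Concentration of the potential}
\begin{theorem}\label{thm:potential}
There is a deterministic function $\Xi:Q\to\R^m$ such that, with probability $1-O(n^{-3})$, the potential exists and satisfies
\begin{align}
|U(\bx)-\Xi(x)|&\le C\delta&&\text{for all }\bx\in Q\times[0,1],\label{eq:fluct}\\
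|U(\bx)-U(\by)-(x-y)|&\le C\delta(1+|x-y|)&&\text{for all }\bx,\by\in\R^m\times[0,1].\label{eq:bilip}
\end{align}
\end{theorem}

\begin{proof}
Consider the event of Lemma~\ref{lem:b}, with $C_0$ so large that $b$ is $\theta_0$-small. Then $\kappa(x-y)+b(\bx,\by)>0$ for $|x-y|\le1/4$, so the network is connected and $U$ exists. The function $\Phi(\bx)=U(\bx)-x$ is periodic. Its mean is fixed by the linear parts of $\Gamma$, so it is zero. Harmonicity of $U$ says that $\int(\kappa(x-y)+b(\bx,\by))(U(\bx)-U(\by))\,d\by=0$. As $\kappa$ is even, this is equation~\eqref{eq:corr} for $\Phi$. So $\Phi=\Phi_b$, and Lemma~\ref{lem:pert} gives~\eqref{eq:bilip}.

Fix a cell center $z$. The right side of~\eqref{eq:lip} is a weighted $L^1$ distance $d_z(b,b')$. Extend each coordinate of $T_z$ from the $\theta_0$-small kernels to all kernels by McShane's formula
\[
\widetilde T_z(b)=\inf\{T_z(b')+d_z(b,b'):b'\text{ is $\theta_0$-small}\}.
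\]
The extension is still Lipschitz for $d_z$. By Lemma~\ref{lem:b}, changing $\omega_j$ changes $b$ only when $x$ is within distance $C$ of an image of $j$. So it changes $\widetilde T_z(b)$ by at most
\[
C\ang{j-z}^{1-m}\bigl(B_j^+(\omega)+B_j^+(\omega')\bigr),
\]
where $B_j^+$ is the sum of $B_i$ over the cells $i$ within distance $C$ of $j$. These sums are bounded, sharp and local. Since $m\ge2$, we have $\sum_j\ang{j-z}^{2-2m}\le C\log n$. Lemma~\ref{lem:conc}(b) now shows that $|\widetilde T_z-\E\widetilde T_z|\le C\delta$ for all cell centers $z$, with probability $1-O(n^{-4})$.

Define $\Xi(x)=x+\E\widetilde T_z$, where $z$ is the center of the cell containing $x$. On our event $\widetilde T_z=T_z$, and $|\Phi_b(\bx)-T_z|\le C\delta$ by Lemma~\ref{lem:pert}. This gives~\eqref{eq:fluct}.
\end{proof}

\section{The Reconstruction Algorithm}\label{sec:alg}

We have not shown that $\Xi(x)$ is close to $x$, and small biases in the charts could add up over long distances. But $\Xi$ depends only on the model. The algorithm can therefore learn it by generating a graph of its own, in which it knows the positions.

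\begin{theorem}\label{thm:main}
For every $m\ge2$ there are constants $C_0,C$ and a randomized polynomial-time algorithm with the following property. Suppose that $(C_0\log n)^{1/m}\le r\le n^{1/m}/C_0$. Given $r$ and the adjacency matrix of $G\in\mathcal G(n,r)$, with probability $1-O(n^{-3})$ the algorithm returns a reconstruction with distortion
\[
d^*\le C\,\frac{\log n}{r^{m-1}} .
\]
In particular, in the square, $d^*=O((\log n)/r)$.
\end{theorem}

\begin{proof}
In units of $r$ we must achieve distortion $O(\delta)$. The algorithm has five steps.
\begin{enumerate}
\item Draw the classes, find the deep vertices and their frames, and compute their charts.
\item Name the reported facets, build the network, and solve for $U$.
\item For each test vertex $x$, choose a deep $v$ with $|f_v(x)|\le R_0+1$. Round $f_v(x)$ down to $p\in h\Z^m$, and put $U(x)=U(v,p)$.
\item Generate an independent instance with known positions, and compute its potential $U'$. For $y\in h\Z^m\cap Q$, let $U'(y)$ be the potential of any node whose tile contains $y$. Assign to each test vertex $x$ the point $y$ minimizing $|U'(y)-U(x)|$.
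\item Repeat with a disjoint pool, and align the two outputs by a symmetry of the cube.
\end{enumerate}
We work on the events of Lemma~\ref{lem:b} and Theorem~\ref{thm:potential} for both instances. By Theorem~\ref{thm:chart} and a union bound, we may also assume that $\err_v(x)\le C\delta$ for all deep $v$ and all test vertices $x$.

To name the facets in step 2, link a report of $v$ to a report of $v'$ if $\widehat\rho_{vv'}$ is defined and carries the second to within $1/10$ of the first, in normal and in distance. Linked reports approximate the same facet. Conversely, for a facet $F$, consider the convex set of points of depth at least $32$ within distance $R-5$ of $F$. Each of its points is within $1/2$ of a deep vertex, which reports $F$. Every deep vertex that reports $F$ is within $R_0$ of this set. So all reports of $F$ are joined by chains of links, and we recover the $2m$ facets. Two facets are opposite exactly when no chart reports both. Choose any naming that respects opposite pairs.

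This naming is the true one for some symmetric image of the point set. Each of the $2^mm!$ images has the same graph and the same law as the original, so our events hold for all of them with probability $1-O(n^{-3})$. Distortion is measured up to symmetry, so we may assume that the naming is correct.

Let $x$ be a test vertex, and let $y_0\in h\Z^m\cap Q$ be within $O(h)$ of it. The tile used in step 3 lies within $O(\delta)$ of $x$. By~\eqref{eq:bilip} and~\eqref{eq:fluct}, both $U(x)$ and $U'(y_0)$ are within $O(\delta)$ of $\Xi(y_0)$. So the point $y$ chosen in step 4 has $|U'(y)-U'(y_0)|=O(\delta)$. Applying~\eqref{eq:bilip} to $U'$ gives
\[
|y-y_0|\le C\delta+C\delta\,|y-y_0| .
\]
Since $C\delta\le1/2$ for large $C_0$, we conclude that $|y-x|=O(\delta)$.

Every vertex is a test vertex in at least one of the two runs, and about $n/3$ are test vertices in both. Choose the symmetry that minimizes the largest discrepancy between the outputs on these common vertices. The correct one gives $O(\delta)$. Except with probability $e^{-cn}$, every other one gives $\Omega(L)$. So the combined output has distortion $O(\delta)$.

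As for the running time, there are at most $n$ charts, and each is evaluated at no more than $n$ vertices. An evaluation solves polynomially many linear programs with entries of $O(\log n)$ bits, and searches grids of $O(N^m)$ points. The linear system for $U$ has $O(nN^m)$ unknowns, and step 4 searches $O(nN^m)$ grid points. Since $N\le n$, the total is polynomial.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For $r$ in the range of Theorem~\ref{thm:main}, every reconstruction procedure, randomized or not and regardless of running time, has $d^*\ge c(\log n)/r^{m-1}$ with high probability. Here $c>0$ depends only on $m$.
\end{theorem}

\begin{proof}
Put $\ell=c_1\delta$, and let $A(x)$ be the shell $\{z:\bigl||z-x|-1\bigr|\le\ell\}$. Its volume $a$ is $O(\ell)$, so we can choose $c_1$ with $Na\le(\log n)/10$. Call a vertex \emph{loose} if it has depth at least $2$ and its shell contains no vertex. Moving a loose vertex by $\ell$ does not change the graph.

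We first show that the number $F$ of loose vertices is large. A vertex of depth at least $2$ is loose with probability $q=(1-Na/n)^{n-1}\ge n^{-1/9}$, so $\E F\ge n^{8/9}/2$. For two vertices, let $a'$ be the volume of the intersection of their shells inside $Q$. If both have depth at least $2$, then given their positions, both are loose with probability at most $(1+o(1))q^2e^{Na'}$. By Fubini's theorem $\E[Na']\le(Na)^2/n$. So $Na'\le n^{-1/2}$ except with probability $n^{-1/2}\log^2n=o(q^2)$. Hence $\E F^2=(1+o(1))(\E F)^2$, and $F\ge\sqrt n$ with high probability.

Cut $Q$ into parallel slabs of width $\ell$. Let $\tau$ exchange the first slab with the second, the third with the fourth, and so on, by translation, fixing any remainder. This is a measure-preserving involution. For a point set $X$, let $\tau_iX$ be obtained by applying $\tau$ to vertex $i$ only. Call $(X,i)$ \emph{switchable} if this moves vertex $i$ by $\ell$ and preserves the graph. Then $(X,i)$ is switchable if and only if $(\tau_iX,i)$ is, and loose vertices are switchable.

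Fix the random choices of the procedure $\phi$, and a symmetry $g$. Let $\mathcal A$ be the set of $X$ for which $g\phi$ has maximum error less than $\ell/2$. If $(X,i)$ is switchable and $\tau_iX\in\mathcal A$, then $i$ is the only vertex of $X$ at which $g\phi$ errs by at least $\ell/2$. So for each $X$ there is at most one such $i$. Therefore
\[
\E[F\mathbf 1_{\mathcal A}]\le\sum_i\Prob\bigl(X\in\mathcal A,\ (X,i)\text{ switchable}\bigr)=\sum_i\Prob\bigl(\tau_iX\in\mathcal A,\ (X,i)\text{ switchable}\bigr)\le1 .
\]
It follows that $\Prob(\mathcal A)\le\Prob(F<\sqrt n)+n^{-1/2}=o(1)$. Sum over the symmetries, and average over the random choices.
\end{proof}

An embedding is \emph{consistent} if it produces the given graph. We can now determine the distortion of the Bayesian procedure considered in~\cite{DDHM}.

\begin{corollary}\label{cor:bayes}
For $r$ in the range of Theorem~\ref{thm:main}, a uniformly random consistent embedding of $G$ in the cube has distortion $\Theta((\log n)/r^{m-1})$ with high probability.
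\end{corollary}

\begin{proof}
Given $G$, the true point set $X$ is uniform among consistent embeddings. So if $X'$ is the random embedding, $(G,X')$ has the same law as $(G,X)$. With high probability, the output of Theorem~\ref{thm:main} is then within $O((\log n)/r^{m-1})$ of both $X$ and $X'$, up to symmetries. The lower bound is Theorem~\ref{thm:lower}.
\end{proof}

For the square and $r=n^\alpha$ with $\alpha<1/2$, this is much less than $n^{1/2-2\alpha}$. So if the warped embeddings described in~\cite{DDHM} exist, they form a vanishing fraction of all consistent embeddings.

\section{Conclusions and further work}\label{sec:conc}

We have determined the order of the best possible distortion, from logarithmic to linear average degree, and shown that it can be attained in polynomial time. Several questions remain.

First, our proof needs the degree to be a large constant times $\log n$. We use this to make every chart succeed, and to make the Neumann series of Lemma~\ref{lem:pert} converge. We have not treated the window between this and the connectivity threshold. Is the optimal distortion still of order $r$ there?

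Second, we have not identified the constant in front of $(\log n)/r^{m-1}$. Vertices near the boundary have fewer constraints, and the constant may be decided by them.

Third, the algorithm is far from practical. Can the optimal distortion be reached in time nearly linear in the number of edges, and without simulation? The problem from~\cite{DDHM} of efficiently finding an exactly consistent embedding also remains open. Our output can misclassify only pairs whose distance is within $O((\log n)/r^{m-1})$ of $r$.

Finally, it would be interesting to find the optimal distortion on curved manifolds, and when edges are deleted at random. In the latter case a missing edge no longer certifies a large distance, so the linear program of Lemma~\ref{lem:lp} would have to be replaced.

\begin{thebibliography}{99}

\bibitem{ACPV}
E.~Arias-Castro, A.~Channarond, B.~Pelletier, and N.~Verzelen.
On the estimation of latent distances using graph distances.
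{\em Electronic Journal of Statistics}, 15(1):722--747, 2021.

\bibitem{BQ}
F.~S. Beckman and D.~A. Quarles.
On isometries of Euclidean spaces.
{\em Proceedings of the AMS}, 4:810--815, 1953.

\bibitem{BK}
H.~Breu and D.~G. Kirkpatrick.
Unit disk graph recognition is NP-hard.
{\em Computational Geometry}, 9:3--24, 1998.

\bibitem{CLS}
M.~Cucuringu, Y.~Lipman, and A.~Singer.
Sensor network localization by eigenvector synchronization over the Euclidean group.
{\em ACM Transactions on Sensor Networks}, 8(3), 2012.

\bibitem{DDHM}
V.~Dani, J.~D\'iaz, T.~P. Hayes, and C.~Moore.
Reconstruction of random geometric graphs: Breaking the $\Omega(r)$ distortion barrier.
{\em European Journal of Combinatorics}, 121, 2024. arXiv:2107.14323.

\bibitem{DLLO}
L.~Devroye, M.~Lerasle, G.~Lugosi, and R.~I. Oliveira.
Sub-Gaussian mean estimators.
{\em Annals of Statistics}, 44(6):2695--2725, 2016.

\bibitem{DMM}
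J.~D\'iaz, C.~McDiarmid, and D.~Mitsche.
Learning random points from geometric graphs or orderings.
{\em Random Structures \& Algorithms}, 57(2):339--370, 2020.

\bibitem{DMPP}
J.~D\'iaz, D.~Mitsche, G.~Perarnau, and X.~P\'erez-Gim\'enez.
On the relation between graph distance and Euclidean distance in random geometric graphs.
{\em Advances in Applied Probability}, 48(3):848--864, 2016.

\bibitem{FZ}
M.~Fernandez V and Y.~Zhu.
Spectral concentration and recovery in sparse high-dimensional random geometric graphs.
arXiv:2607.14304, 2026.

\bibitem{GTS}
N.~Garc\'ia Trillos and D.~Slep\v{c}ev.
On the rate of convergence of empirical measures in $\infty$-transportation distance.
{\em Canadian Journal of Mathematics}, 67(6):1358--1383, 2015.

\bibitem{Gilbert}
E.~N. Gilbert.
Random plane networks.
{\em Journal of the SIAM}, 9:533--543, 1961.

\bibitem{GO}
A.~Gloria and F.~Otto.
An optimal variance estimate in stochastic homogenization of discrete elliptic equations.
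{\em Annals of Probability}, 39(3):779--856, 2011.

\bibitem{GMR}
C.~Gouri\'eroux, A.~Monfort, and E.~Renault.
Indirect inference.
{\em Journal of Applied Econometrics}, 8:S85--S118, 1993.

\bibitem{HJM24}
H.~Huang, P.~Jiradilok, and E.~Mossel.
Reconstructing the geometry of random geometric graphs.
arXiv:2402.09591, 2024.

\bibitem{HJM26}
H.~Huang, P.~Jiradilok, and E.~Mossel.
Denoising distances beyond the volumetric barrier.
arXiv:2604.00432, 2026.

\bibitem{JLBB}
L.~Jacques, J.~N. Laska, P.~T. Boufounos, and R.~G. Baraniuk.
Robust 1-bit compressive sensing via binary stable embeddings of sparse vectors.
{\em IEEE Transactions on Information Theory}, 59(4):2082--2102, 2013.

\bibitem{JVV}
M.~Jerrum, L.~Valiant, and V.~Vazirani.
Random generation of combinatorial structures from a uniform distribution.
{\em Theoretical Computer Science}, 43:169--188, 1986.

\bibitem{NS}
A.~Naddaf and T.~Spencer.
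Estimates on the variance of some homogenization problems.
Preprint, 1998.

\bibitem{Penrose}
M.~Penrose.
{\em Random Geometric Graphs}.
Oxford University Press, 2003.

\bibitem{Singer}
A.~Singer.
A remark on global positioning from local distances.
{\em Proceedings of the National Academy of Sciences}, 105(28):9507--9511, 2008.

\bibitem{Tutte}
W.~T. Tutte.
How to draw a graph.
{\em Proceedings of the London Mathematical Society}, 13:743--767, 1963.

\bibitem{Vershynin}
R.~Vershynin.
{\em High-Dimensional Probability}.
Cambridge University Press, 2018.

\end{thebibliography}
\end{document}
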